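\documentclass{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\calI}{\mathcal I}
\newcommand{\calO}{\mathcal O}
\newcommand{\calK}{\mathcal K}
\newcommand{\calX}{\mathcal X}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\alg}{\mathrm{alg}}

\title{Improved Approximability Bounds for Fixed Charge Transportation Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Fixed Charge Transportation (FCT) problem, a commodity is shipped from sources to sinks, and each route in use incurs a fixed cost and a linear cost. Chen, Li and Liang studied six variants. The prefix ``P'' indicates that there are no linear costs, and the suffixes ``-S'' and ``-U'' indicate sink-independent and uniform fixed costs. They gave $2$-approximations for PFCT-S and FCT-U, and asked whether either can be improved.

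We answer both questions. PFCT-S has an $(\frac{11}{9}+\epsilon)$-approximation, whereas FCT-U is NP-hard to approximate within $2-\epsilon$. For PFCT-U we lower the ratio from $\frac65+\epsilon$ to $\frac{29}{25}+\epsilon$. We also show that PFCT and FCT are NP-hard to approximate within any polylogarithmic factor. In contrast, FCT-S with polynomially bounded supplies has a randomized polylogarithmic approximation in quasi-polynomial time.
\end{abstract}

\section{Introduction}

The Fixed Charge Transportation (FCT) problem goes back to Hirsch and Dantzig \cite{HD}. A route from a source to a sink is charged once for being opened, and again for every unit it carries. Most of the literature concerns exact methods and heuristics. Chen, Li and Liang \cite{CLL} classified six natural variants by approximability and showed that exactly three admit constant ratios, unless P $=$ NP. Their upper and lower bounds did not meet for any variant.

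We know of no later improvement to their ratios. Wang \cite{Wang}, in a study of concave-cost couplings, makes the APX-hardness of the most restricted variant deterministic. LeCun et al.\ \cite{LMQW} had earlier given a $\frac65$-approximation for packing fragmentable items into equal bins, which is a special case of sink-independent costs.

The constant-factor variants are closely related to $k$-set packing. For unit weights and small $k$, local search gives the ratio $\frac{k+1}{3}+\epsilon$ \cite{Cygan,FY}, which \cite{CLL} uses as a black box. Weighted local search was developed in \cite{AH,Berman,BK,TW}. Recent work obtains $\frac32+\epsilon$ for weighted $3$-set packing \cite{WYY} and $(\frac14+o(1))k$ for large $k$ \cite{HM,HMWZC}. These results do not apply directly here. We need guarantees that depend on the size of each set, for sets that are nested and subject to budgets.

In this paper, we improve a bound for each of the six variants and determine the exact approximation threshold for one of them.

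\subsection{Formal Definitions of Problems}

An FCT instance has a set $S$ of $n$ sources with supplies $a_i\in\mathbb Z_{>0}$ and a set $T$ of $m$ sinks with demands $b_j\in\mathbb Z_{>0}$, where $a(S)=b(T)$. Each edge $ij\in S\times T$ has a fixed cost $f_{ij}\ge0$ and a linear cost $c_{ij}\ge0$. Let $\calX$ be the set of nonnegative $S\times T$ matrices with row sums $a$ and column sums $b$. The problem is
\[
\min_{x\in\calX}\ \sum_{ij:\,x_{ij}>0}\big(f_{ij}+c_{ij}x_{ij}\big).
\]
The \emph{pure} problem PFCT has $c=0$. Two restrictions on $f$ give the other variants:
\begin{itemize}
\item \emph{Sink-independent fixed costs} (suffix -S): $f_{ij}=f_i$ for all $i,j$.
\item \emph{Uniform fixed costs} (suffix -U): $f_{ij}=1$ for all $i,j$.
\end{itemize}
We write $N=n+m$ and $D=a(S)$, and $\opt$ for the optimum cost.

\subsection{Our Results: Constant-Factor Variants}

Table~\ref{tab} compares our bounds with the earlier ones.

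\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l||c|c||c|c||}\hline
 & \multicolumn{2}{c||}{Approx.\ Ratio} & \multicolumn{2}{c||}{Hardness}\\\cline{2-5}
 & \cite{CLL} & This paper & \cite{CLL} & This paper\\\hline\hline
PFCT-S & $2$ & $11/9+\epsilon$ & APX-hard & \\\hline
PFCT-U & $6/5+\epsilon$ & $29/25+\epsilon$ & APX-hard & \\\hline
FCT-U & $2$ & & APX-hard & $2-\epsilon$\\\hline
FCT-S & & $\log^{O(1)}(ND)$\,$^*$ & $\Omega(\log N)$ & \\\hline
PFCT, FCT & & & $\log^{2-\epsilon}N$ & $\log^cN$ for every $c$\\\hline
\end{tabular}
\caption{Earlier and new bounds. The starred bound takes randomized quasi-polynomial time.}\label{tab}
\end{table}

The first question in \cite{CLL} is whether the ratio $2$ can be beaten for PFCT-S and for FCT-U. For PFCT-S it can.

\begin{theorem}\label{thm:S}
For every constant $\epsilon>0$, PFCT-S has a deterministic polynomial-time $(\frac{11}{9}+\epsilon)$-approximation.
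\end{theorem}

For FCT-U, the $2$-approximation of \cite{CLL} is optimal.

\begin{theorem}\label{thm:FCTU}
For every constant $\epsilon>0$, it is NP-hard to approximate FCT-U within $2-\epsilon$.
\end{theorem}

The tool behind Theorem~\ref{thm:S} also improves the most restricted variant.

\begin{theorem}\label{thm:U}
For every constant $\epsilon>0$, PFCT-U has a deterministic polynomial-time $(\frac{29}{25}+\epsilon)$-approximation.
\end{theorem}

\subsection{Our Results: Polylogarithmic Approximability}

It is also asked in \cite{CLL} whether PFCT has a polylogarithmic approximation in quasi-polynomial time. We obtain a negative answer by adapting the Label Cover hardness of capacitated fixed-cost flow \cite{EKS,CCKK}.

\begin{theorem}\label{thm:LC}
For every constant $c$, it is NP-hard to approximate PFCT within $\log^cN$. For every constant $\epsilon>0$, PFCT has no quasi-polynomial-time $2^{\log^{1-\epsilon}N}$-approximation unless NP has quasi-polynomial-time algorithms. Both statements hold even when $D\le N^{O(1)}$.
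\end{theorem}

Finally, we partly answer their question about a polylogarithmic approximation for FCT-S.

\begin{theorem}\label{thm:FCTS}
For every integer $1\le L\le\log_2N$, FCT-S has a randomized algorithm with approximation ratio $N^{1/L}\log^{O(1)}(2N)\cdot\log(2D)$. Its expected running time is $N^{O(L)}$ times a polynomial in the input length.
\end{theorem}

\noindent{\bf Organization}\ \ Section~\ref{sec:prelim} states the known results we use, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:cert} proves a lemma on local optima, which we apply to PFCT-S in Section~\ref{sec:S} and to PFCT-U in Section~\ref{sec:U}. Section~\ref{sec:hard} proves Theorems~\ref{thm:FCTU} and~\ref{thm:LC}. Theorem~\ref{thm:FCTS} is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Forest Solutions}\ \ By pushing flow around cycles, we can make the support of a solution a forest. This adds no edge, keeps all row and column sums, and does not raise the linear cost. A member of $\calX$ supported on a forest is integral.\smallskip

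\noindent{\bf Hypergraph Vertex Cover}\ \ A vertex cover of a hypergraph is a vertex set that meets every hyperedge.

\begin{theorem}[\cite{DGKR}]\label{thm:DGKR}
Fix $k\ge3$ and $\epsilon>0$. Given a $k$-uniform hypergraph with vertex weights summing to $1$, it is NP-hard to decide whether some vertex cover has weight at most $\frac1{k-1}+\epsilon$, or every vertex cover has weight at least $1-\epsilon$.
\end{theorem}

\noindent{\bf Label Cover}\ \ An instance consists of a bipartite multigraph $(X,Y,E)$ without isolated vertices, an alphabet $\Sigma$, and maps $\pi_e:\Sigma\to\Sigma$ for $e\in E$. A labeling satisfies $e=uw$ if $\pi_e$ sends the label of $u\in X$ to that of $w\in Y$. The value is the largest fraction of edges satisfied by a labeling, and the size is $\nu=|E||\Sigma|$.

\begin{theorem}[\cite{DS} and \cite{ALMSS,Raz}]\label{thm:label}
For every constant $c$, it is NP-hard to distinguish value $1$ from value at most $\log^{-c}\nu$. For every constant $\epsilon>0$, distinguishing value $1$ from value at most $2^{-\log^{1-\epsilon}\nu}$ is NP-hard under quasi-polynomial-time reductions.
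\end{theorem}

\noindent{\bf Small Dense Subgraphs}\ \ In the next lemma, loops and parallel edges are allowed.

\begin{lemma}[\cite{BF}]\label{lem:BF}
Let $0<\eta\le1$. A multigraph with $\nu$ vertices and more than $(1+\eta)\nu$ edges has a subgraph with $O(\eta^{-1}\log(2\nu))$ edges that has more edges than vertices.
\end{lemma}

\noindent{\bf Other Notations}\ \ We write $x(U)=\sum_{v\in U}x_v$ and $z_+=\max\{z,0\}$, and $1_U$ for the indicator vector of $U$. A family of sets is \emph{laminar} if any two members are disjoint or nested.

\section{Overview of Techniques}\label{sec:overview}

\noindent{\bf $(\frac{11}{9}+\epsilon)$-Approximation for PFCT-S}\ \ Shifting \cite{HoM} reduces the problem to a constant number of distinct costs. Adding the sources from expensive to cheap turns an optimal forest into a nested sequence of partitions, and its cost depends only on how many parts each partition has. It suffices to reproduce a $1-\frac29(k-1)$ fraction of the parts of each size $k$. We must also avoid wasting sink capacity. For this we use linear grouping \cite{FL} to sort the parts into constantly many types, and we meet a separate quota for each type by local search on the sum of squared deficits. The analysis raises the resulting weights to the power $3/4$, in the spirit of \cite{Berman,BK}.\smallskip

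\noindent{\bf $(\frac{29}{25}+\epsilon)$-Approximation for PFCT-U}\ \ As in \cite{CLL}, we pack small balanced sets. We run a single weighted search over several sizes. Both this analysis and the previous one use a certificate of local optimality, obtained by passing messages along tree-shaped exchanges like those of \cite{AH,TW}. Two tight cases remain, and we remove them with the logarithmic-size exchanges of Sviridenko and Ward \cite{SW}.\smallskip

\noindent{\bf Hardness of FCT-U and PFCT}\ \ After the vertex splitting of \cite{CLL}, a node costs one edge when idle and two when used. Replacing each vertex of a hypergraph by a long path turns Theorem~\ref{thm:DGKR} into a gap of almost $2$. Splitting can also impose node capacities, and these encode Label Cover.\smallskip

\noindent{\bf Approximation for FCT-S}\ \ Every source pays its fixed cost at least once. We can therefore afford a few extra edges per source, and we use them to keep flow conservation exact while rounding a lifted linear program.

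\section{A Certificate for Local Optima}\label{sec:cert}

Let $\calI$ and $\calO$ be laminar families of nonempty subsets of a finite set $V$, each with its own nonnegative weights $y$. We think of $\calI$ as the current solution and of $\calO$ as the optimum. For $U\subseteq V$, put
\[
G(U)=\sum_{C\in\calO:\,C\subseteq U}y_C,\qquad H(U)=\sum_{A\in\calI:\,A\cap U\ne\emptyset}y_A .
\]

\begin{lemma}\label{lem:cert}
For every $\eta>0$ there is an integer $t$ with the following property. Suppose that all members of $\calI$ and $\calO$ have size at most $6$, that $H(\{v\})\le5$ for all $v$, and that $G(U)\le H(U)$ whenever $|U|\le t$. Then there are nonnegative numbers $\sigma_A$, $h_{A,v}$ and $e_v$ such that $e(V)\le\eta|V|$ and
\begin{align}
y_A&=\sigma_A+\sum_{v\in A}h_{A,v} &&\text{for all }A\in\calI,\label{eq:I}\\
G(C)&\le h(C)+\sigma(C)-\max_{v\in C}\sigma_v+e(C) &&\text{for all }C\in\calO.\label{eq:O}
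\end{align}
Here $\sigma_v=\sum_{A\ni v}\sigma_A$ and $h_v=\sum_{A\ni v}h_{A,v}$. If the weights are integers, so are all these numbers.
\end{lemma}

\begin{proof}
Extend $G$ and $H$ to $x\in\mathbb Z_{\ge0}^V$ by $G(x)=\sum_Cy_C\min_{v\in C}x_v$ and $H(x)=\sum_Ay_A\max_{v\in A}x_v$. Then $G$ is superadditive and $H$ is subadditive. Summing the hypothesis over the level sets of $x$ gives $G(x)\le H(x)$ whenever $\|x\|_1\le t$.

Let $R_v$ be the maximal member of $\calI$ containing $v$, or $\{v\}$ if there is none. Start with $h^0=0$ and define
\[
p^r_v=\min_{v\in U\subseteq R_v}\big(H(U)-h^r(U\setminus v)\big),\qquad
h^{r+1}_v=\max\Big\{0,\ \max_{v\in C\in\calO}\big(G(C)-p^r(C\setminus v)\big)\Big\}.
\]
By induction, $h^r$ is nondecreasing in $r$. We claim that there are vectors $x_v,x'_v\in\mathbb Z_{\ge0}^V$, with norms bounded in terms of $r$ alone, such that
\[
h^r_v\le G(x_v+1_v)-H(x_v),\qquad -p^r_v\le G(x'_v)-H(x'_v+1_v).
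\]
If $h^r_v=0$, take $x_v=0$. If $U$ attains $p^r_v$, take $x'_v=\sum_{u\in U\setminus v}(x_u+1_u)$. If $C$ attains $h^{r+1}_v$, take the next $x_v$ to be $\sum_{u\in C\setminus v}(x'_u+1_u)$. The last two choices work by superadditivity of $G$ and subadditivity of $H$.

Let $r_0=\lceil5/\eta\rceil$ and let $t$ be large enough. For $r\le r_0$ and $U\subseteq R_v$, the vector $x=\sum_{u\in U}(x_u+1_u)$ shows that
\begin{equation}\label{eq:hall}
h^r(U)-H(U)\le G(x)-H(x)\le0 .
\end{equation}
In particular $h^r_v\le5$, so some $r<r_0$ has $h^{r+1}(V)-h^r(V)\le\eta|V|$. Fix this $r$, and put $h=h^r$, $p=p^r$ and $e=h^{r+1}-h^r$. Then $G(C)\le h_v+e_v+p(C\setminus v)$ for all $v\in C\in\calO$. It remains to split $h$ as in \eqref{eq:I} so that $p_v\le h_v+\sigma_v$ for all $v$. An element in no member of $\calI$ has $h_v=p_v=0$.

Process the members of $\calI$ from small to large. Each $A$ spends as much of $y_A$ as possible on the unpaid parts of $h_v$, $v\in A$. Let $h_{A,v}$ be its payment to $v$ and let $\sigma_A$ be what is left. Call $A$ \emph{open} if $\sigma_A>0$. The elements of an open set are fully paid by that set and its subsets. Hence, if $U$ is obtained from a maximal member $R$ by removing some open sets, every member that meets $U$ pays only to elements of $U$.

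First remove all open sets. Then $H(U)$ is exactly the amount paid to $U$, so \eqref{eq:hall} shows that all of $h$ has been paid. Next fix $v\in R$ and remove only the open sets that avoid $v$. Then $v\in U$ and $H(U)=h(U)+\sigma_v$, which gives $p_v\le h_v+\sigma_v$.
\end{proof}

\section{$(\frac{11}{9}+\epsilon)$-Approximation for Pure Fixed Charge Transportation with Sink-Independent Fixed Costs (PFCT-S)}\label{sec:S}

In this section we prove Theorem~\ref{thm:S}. We allow $a(S)\le b(T)$, so that $b_j$ is a capacity. Every source must still ship its entire supply. Sources of cost $0$ are set aside and shipped last.

\subsection{Reduction to a Constant Number of Costs}

A repair argument similar to the next one appears in \cite[Lemma 2.3]{Wang}.

\begin{lemma}\label{lem:perturb}
If two capacity vectors have the same total and differ in at most $q$ coordinates, their optimum costs differ by at most $q\max_if_i$.
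\end{lemma}

\begin{proof}
Fill the unused capacity with a dummy source of cost $0$. One vector can be turned into the other by at most $q$ transfers, each moving some amount from one sink to another. To perform a transfer, move whole shipments for as long as possible and then split one shipment. This adds at most one edge.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $1\le\rho\le2$. Suppose that for all constants $L$ and $M$ there is a $\rho$-approximation for instances with at most $L$ distinct costs, all in $[1,M]$. Then PFCT-S has a $(\rho+O(\epsilon))$-approximation for every small constant $\epsilon>0$.
\end{lemma}

\begin{proof}
Assume that $E=1/\epsilon$ is an integer, and let $k_i=\lceil\log_Ef_i\rceil$. For a shift $s\in\{0,\dots,E^2-1\}$, raise $f_i$ to $E^{k_i}$ whenever $k_i\equiv s\pmod{E^2}$. A random shift increases each cost by a factor of at most $1+\epsilon$ in expectation. We try all shifts, so we may assume that the new optimum $x^*$ has cost $\opt'\le(1+\epsilon)\opt$.

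Block $r$ consists of the sources with $s+rE^2\le k_i<s+(r+1)E^2$. Its costs lie between $E^{s+rE^2}$ and $F_r:=E^{s+(r+1)E^2-1}$. After scaling and rounding to powers of $1+\epsilon$, a single block can be approximated within $\rho'=(1+\epsilon)\rho$. We ship the blocks from expensive to cheap, each into the capacity that remains.

Consider block $r$. Let $q_r$ be the total number of edges that our solution and $x^*$ use for more expensive blocks. The capacities they leave have the same total and differ in at most $q_r$ coordinates. By Lemma~\ref{lem:perturb}, we pay at most $\rho'(\opt'_r+q_rF_r)$, where $\opt'_r$ is what $x^*$ pays for the block. An edge of cost $f$ in block $r'$ contributes $\sum_{r<r'}F_r\le2\epsilon f$ to $\sum_rq_rF_r$. Our total cost therefore satisfies $\alg\le\rho'\big(\opt'+2\epsilon(\alg+\opt')\big)$.
\end{proof}

From now on the distinct costs are $M\ge F_1>\dots>F_L\ge1$, and $F_{L+1}=0$. We guess how many sinks an optimum uses and keep only that many of the largest sinks. This preserves the optimum, and some optimal forest $x^*$ now uses every sink. With $N$ counting the remaining sources and sinks, we have $\opt\ge N/2$. If $N$ is below a constant $N_0$ chosen later, we enumerate all supports.

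\subsection{Nested Partitions}

Let $V_\ell$ consist of all sinks and the sources of cost at least $F_\ell$, and let $V=V_L$. The \emph{slack} of $C\subseteq V$ is $s(C)=b(C\cap T)-a(C\cap S)$. A \emph{hierarchy} is a sequence of partitions $\Pi_\ell$ of $V_\ell$, $\ell\in[L]$, in which every part has nonnegative slack and every part of $\Pi_\ell$ lies in a part of $\Pi_{\ell+1}$. Its cost is
\[
\sum_{\ell=1}^L(F_\ell-F_{\ell+1})\big(|V_\ell|-|\Pi_\ell|\big).
\]

\begin{lemma}\label{lem:hier}
The connected components of $x^*$ on the sets $V_\ell$ form a hierarchy $\Pi^*$ of cost $\opt$. Conversely, any hierarchy can be turned efficiently into a solution of no greater cost.
\end{lemma}

\begin{proof}
A solution costs $\sum_\ell(F_\ell-F_{\ell+1})E_\ell$, where $E_\ell$ is its number of edges inside $V_\ell$. For the forest $x^*$ we have $E_\ell=|V_\ell|-|\Pi^*_\ell|$, and its components have nonnegative slack.

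Given a hierarchy, for $\ell=1,\dots,L$ ship each source of cost $F_\ell$ inside its part of $\Pi_\ell$. Nesting and nonnegative slack ensure that there is room. Then cancel cycles. The edges inside $V_\ell$ now form a forest within the parts of $\Pi_\ell$, so $E_\ell\le|V_\ell|-|\Pi_\ell|$.
\end{proof}

Let $\calO$ be the laminar family of sets of size $2$ to $5$ that occur as parts of $\Pi^*$. Each member contains a source that lies in no smaller member, namely one added at the level where the member first appears. Hence the members inside a maximal member $R$ have one of two shapes:
\begin{itemize}
\item a \emph{chain} under inclusion, or
\item a \emph{fork}: two disjoint pairs together with $R$, where $|R|=5$.
\end{itemize}

\subsection{Types and the Local Search}

Fix a small constant $\delta>0$ and let $W=\lceil\delta N\rceil$. Consider the members of $\calO$ and the singleton sinks, which are at most $2N$ sets. Sort their slacks and take every $W$-th value as a \emph{threshold}. The thresholds split $[0,\infty)$ into $O(1/\delta)$ \emph{classes}: the thresholds themselves and the remaining intervals. Each interval class contains the slacks of at most $W$ of these sets. The \emph{label} of a sink is the first level at which it is not a singleton part of $\Pi^*$.

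Number the elements of each maximal $R\in\calO$ by positions $1,\dots,|R|$, so that the members of a chain are initial segments. The \emph{pattern} of $R$ records:
\begin{itemize}
\item for each position, either the cost of the source there, or the capacity class and label of the sink there;
\item each set $J$ of positions that forms a member of $\calO$, with the class of its slack and the levels at which it is a part of $\Pi^*$.
\end{itemize}
Let $o_\pi$ be the number of maximal members with pattern $\pi$, rounded down to a multiple of $9$. We guess the thresholds, the numbers $o_\pi$, and the number of sinks with each class and label. There are constantly many patterns, and each threshold is the slack of a set of size at most $5$, so there are polynomially many guesses. We return the best feasible solution found, and we analyze the correct guess.

A \emph{type} is a pair $\tau=(\pi,J)$ with $J$ recorded in $\pi$. A \emph{copy} of $\tau$ is an injective map from $J$ to $V$ that respects the recorded source costs and sink classes, and that sends each recorded $J'\subseteq J$ to a set whose slack is in the recorded class. We identify a copy with its image when convenient. Its restriction to a recorded $J'\subseteq J$ is a copy of $(\pi,J')$. Every member of $\calO$ is a copy of its own type.

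A \emph{collection} $\calI$ consists of pairwise disjoint copies, called its \emph{roots}, together with all their restrictions. Let $n_\tau$ be its number of copies of type $\tau$. The \emph{quota} of $\tau=(\pi,J)$ is
\[
g_\tau=\alpha_{|J|}\,o_\pi,\qquad\text{where }\alpha_k=\frac{11-2k}{9}.
\]
We maintain $n_\tau\le g_\tau$ for all $\tau$. Starting from $\calI=\emptyset$, we apply the following move as long as it can decrease $\Phi=\sum_\tau(g_\tau-n_\tau)^2$. Here $t$ is a constant chosen later.
\begin{enumerate}
\item Choose at most $t$ disjoint copies, and delete all members of $\calI$ that meet them.
\item Add the chosen copies and their restrictions.
\item Going from large types to small, delete roots of type $\tau$ until $n_\tau\le g_\tau$. The proper restrictions of a deleted root stay.
\end{enumerate}
Step 3 is always possible. The copies of $\tau$ that are not roots correspond to the copies of the next larger type containing $\tau$, and the quota of that type is at most $g_\tau$. Since $\Phi$ is an integer of size $O(N^2)$, the search takes polynomial time.

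\subsection{Analysis of the Local Search}

\begin{lemma}\label{lem:quota}
For suitable constants $t$ and $N_0$, the final collection satisfies $\sum_\tau(g_\tau-n_\tau)\le\delta N$.
\end{lemma}

We prove the lemma in this subsection. Let $y_\tau=(g_\tau-n_\tau)/N\in[0,1]$. Fix a small $\eta>0$, take $t$ from Lemma~\ref{lem:cert}, and put $\xi=32t^2/N$.

For $|U|\le t$, let $c_\tau$ be the number of type-$\tau$ members of $\calO$ inside $U$, minus the number of type-$\tau$ members of $\calI$ that meet $U$. Then $\sum_\tau|c_\tau|\le8t$. The move that adds the members of $\calO$ inside $U$ leaves a potential of at most $\sum_\tau(Ny_\tau-c_\tau)^2$. This move does not decrease $\Phi$, so $\sum_\tau y_\tau c_\tau\le\xi$.

Consequently Lemma~\ref{lem:cert} applies when a member of type $\tau$ has weight $y_\tau$ in $\calI$ and weight $(y_\tau-\xi)_+$ in $\calO$. Using the numbers it provides, define
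\[
\mu=\frac{19}{9},\qquad q_v=\sigma_v+\mu h_v .
\]
We bound $\sum_vq_v^{3/4}$ from below using $\calO$ and from above using $\calI$. For $C\in\calO$, let $Y(C)$ be the sum of the weights $y_\tau$ of the members of $\calO$ inside $C$.

\begin{claim}\label{cl:low}
Every $C\in\calO$ satisfies $(\mu Y(C))^{3/4}\le\sum_{v\in C}\big(q_v^{3/4}+(\mu(e_v+4\xi))^{3/4}\big)$.
\end{claim}

\begin{proof}
The function $\|q\|=(\sum_{v\in C}q_v^{3/4})^{4/3}$ is homogeneous and superadditive on nonnegative vectors, by the reverse Minkowski inequality. Write $\sigma|_C$ as a nonnegative combination of indicators of nested sets. An indicator of a $d$-element set contributes $d-1$ to $\sigma(C)-\max_{v\in C}\sigma_v$, and its norm is $d^{4/3}$. For $d\le5$ we have $d^{4/3}\ge\mu(d-1)$, the closest case being $4^4=256>(19/3)^3$. Also $\|\mu h\|\ge\mu h(C)$. Therefore
\[
\|q\|\ge\mu\Big(h(C)+\sigma(C)-\max_{v\in C}\sigma_v\Big)\ge\mu\big(Y(C)-4\xi-e(C)\big),
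\]
by \eqref{eq:O} and because $C$ contains at most four members of $\calO$. The claim follows from the subadditivity of $z\mapsto z^{3/4}$.
\end{proof}

Let $Y_\pi$ be the sum of $y_\tau$ over the types of pattern $\pi$. For a chain, put $\Lambda_\pi=(\mu Y_\pi)^{3/4}$. For a fork whose pairs have weights $y'$ and $y''$, put
\[
\Lambda_\pi=\max\big\{(\mu Y_\pi)^{3/4},\ (\mu y')^{3/4}+(\mu y'')^{3/4}\big\}.
\]
Apply Claim~\ref{cl:low} to each maximal member of $\calO$, or to its two pairs. Since $e(V)\le\eta N$, concavity gives
\begin{equation}\label{eq:low}
\sum_\pi o_\pi\Lambda_\pi\le\sum_{v\in V}q_v^{3/4}+N\big(\mu(\eta+4\xi)\big)^{3/4}.
\end{equation}

\begin{claim}\label{cl:up}
The sum of $q_v^{3/4}$ over the elements covered by roots of pattern $\pi$ is at most $0.9998\,o_\pi\Lambda_\pi$.
\end{claim}

\begin{proof}
Let $X$ be a union of roots, and let $\lambda_v>0$ for $v\in X$. H\"older's inequality and \eqref{eq:I} give
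\begin{equation}\label{eq:holder}
\sum_{v\in X}q_v^{3/4}\le\Big(\sum_{v\in X}\lambda_v^{-3}\Big)^{1/4}\Big(\sum_{A\in\calI:\,A\subseteq X}y_A\max\big\{\lambda(A),\ \mu\max_{v\in A}\lambda_v\big\}\Big)^{3/4}.
\end{equation}
Write $o=o_\pi$.

\emph{Chains.} Let $y_k$ be the weight of the type of size $k$, or $0$ if there is none. By the quotas, at most $\alpha_ko$ roots have size at least $k$. We can therefore set aside at most $2o/9$ roots of size $2$ so that at most $5o/9$ roots remain. On the roots set aside, let $\lambda=\frac32$. On the others, let
\[
(\lambda_1,\dots,\lambda_5)=\big(\tfrac65,\ \tfrac65,\ \tfrac75,\ \tfrac52,\ 9\big)
\]
according to position. The first sum on the right of \eqref{eq:holder} is at most
\[
o\Big(\tfrac29\cdot2\big(\tfrac23\big)^3+\tfrac59\big(2\big(\tfrac56\big)^3+\big(\tfrac57\big)^3\big)+\tfrac13\big(\tfrac25\big)^3+\tfrac19\cdot9^{-3}\Big)<0.999\,o .
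\]
In the second sum, the coefficients of $y_2,y_3,y_4,y_5$ are at most $o$ times
\[
\tfrac29\cdot\tfrac32\mu+\tfrac59\cdot\tfrac65\mu,\qquad
\tfrac59\max\{\tfrac{19}5,\tfrac75\mu\},\qquad
\tfrac13\max\{\tfrac{63}{10},\tfrac52\mu\},\qquad
\tfrac19\max\{\tfrac{153}{10},9\mu\}.
\]
These equal $\mu,\mu,2.1,\mu$. Thus \eqref{eq:holder} is at most $0.999^{1/4}o(\mu Y_\pi)^{3/4}\le0.9998\,o\Lambda_\pi$.

\emph{Forks.} If $\Lambda_\pi=0$ there is nothing to prove, so scale to $\Lambda_\pi=1$. Put $u=\mu(y'+y'')$ and $P=(\mu y')^{3/4}+(\mu y'')^{3/4}$. Then $u\le1$ and $P\le\min\{1,2^{1/4}u^{3/4}\}$, and the type of size $5$ has weight at most $(1-u)/\mu$.

Apply \eqref{eq:holder} to each root with $\lambda=1$. A pair of weight $y'$ contributes at most $2^{1/4}(\mu y')^{3/4}$, and likewise for $y''$. A root of size $5$ contributes at most
\[
Q(u)=5^{1/4}\big(u+\tfrac{45}{19}(1-u)\big)^{3/4}.
\]
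If there are $xo$ roots of size $5$, then $x\le\frac19$, and each pair type has at most $(\frac79-x)o$ roots. The total is at most $o$ times $(\frac79-x)2^{1/4}P+xQ(u)$, which is linear in $x$. At $x=0$ this is below $0.93$. At $x=\frac19$ it is at most
\[
\tfrac23\,2^{1/4}\min\{1,2^{1/4}u^{3/4}\}+\tfrac19Q(u).
\]
For $0<u<2^{-1/3}$, the first term has derivative above $0.7$ and the second has derivative above $-0.2$. For larger $u$ the expression decreases. Its maximum is thus at $u=2^{-1/3}$, where it is less than $0.793+0.201$.
\end{proof}

Elements outside the roots have $q_v=0$. So \eqref{eq:low} and Claim~\ref{cl:up} yield
\[
\sum_\pi o_\pi\Lambda_\pi\le5000N\big(\mu(\eta+4\xi)\big)^{3/4}.
\]
A type $\tau$ of pattern $\pi$ has $o_\pi\ge Ny_\tau$ and $\Lambda_\pi\ge(\mu y_\tau)^{3/4}$. Hence $y_\tau^{7/4}\le5000(\eta+4\xi)^{3/4}$. The number of types depends only on $L$ and $\delta$. Choosing $\eta$ small, and then $N_0$ large, proves Lemma~\ref{lem:quota}.

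\subsection{From the Collection to a Solution}

Give each sink in a root the label recorded for its position. At most $o_\pi$ sinks occupy any one position of pattern $\pi$, so no combination of class and label is used more often than in $\Pi^*$. Label the remaining sinks so that every combination is used exactly as often as in $\Pi^*$.

Let $P_\ell$ consist of the copies in $\calI$ whose type is recorded as a part at level $\ell$, together with the singletons of the sinks with label greater than $\ell$. These are disjoint subsets of $V_\ell$ with nonnegative slack. By the definition of a copy,
\begin{equation}\label{eq:nest}
\text{each member of $P_{\ell+1}$ meets $V_\ell$ in a union of members of $P_\ell$.}
\end{equation}
The quotas give an injection from $P_\ell$ into $\Pi^*_\ell$ that preserves the class of the slack. We have $\alpha_1=1$ and $\alpha_k<0$ for $k\ge6$. Rounding $o_\pi$ loses at most $8$ sets per type. So for large $N_0$, Lemma~\ref{lem:quota} gives
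\[
|P_\ell|\ge\sum_{C\in\Pi^*_\ell}\alpha_{|C|}-2\delta N=\frac{11|\Pi^*_\ell|-2|V_\ell|}{9}-2\delta N .
\]

At each level, mark the $W$ members of $P_\ell$ with the largest slack, or all members if there are fewer. Delete the marked sets, and all sets at later levels that contain a marked set. This preserves \eqref{eq:nest} and removes at most $LW\le2L\delta N$ sets per level.

We claim that the survivors at level $\ell$ have total slack at most $s(V_\ell)$. Fix $z\ge0$. Suppose a member of $P_\ell$ has slack above $z$ while its image in $\Pi^*_\ell$ does not. Then both slacks lie in the interval class containing $z$, so there are at most $W$ such members. After the deletion, the number of members with slack above $z$ is therefore at most the corresponding number for $\Pi^*_\ell$. Integrating over $z$ proves the claim.

The rest of $V_\ell$ thus has nonnegative slack. If it is nonempty, add it as one more part. By \eqref{eq:nest}, the resulting partitions form a hierarchy $\Pi$, and
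\[
|V_\ell|-|\Pi_\ell|\le\tfrac{11}{9}\big(|V_\ell|-|\Pi^*_\ell|\big)+(2L+2)\delta N .
\]
By Lemma~\ref{lem:hier} and $N\le2\opt$, we obtain a solution of cost at most $\big(\frac{11}9+(4L+4)M\delta\big)\opt$. Taking $\delta$ small and applying Lemma~\ref{lem:blocks} proves Theorem~\ref{thm:S}.

\section{$(\frac{29}{25}+\epsilon)$-Approximation for Pure Fixed Charge Transportation with Uniform Fixed Costs (PFCT-U)}\label{sec:U}

A nonempty subset of $S\cup T$ is \emph{balanced} if its supply equals its demand. We use two observations from \cite{CLL}. First, $\opt=N-|\Pi^*|$, where $\Pi^*$ is a largest partition into balanced sets, and any packing $\calI$ of balanced sets gives a solution of cost at most $N-|\calI|$. Second, a source and a sink with $a_i=b_j$ may be matched and removed. So we assume that every balanced set has size at least $3$. Note that $\opt\ge N/2$.

Give balanced sets of sizes $3,4,5,6$ the weights $5,3,2,1$, respectively. Fix $\eta>0$ and take $t$ from Lemma~\ref{lem:cert}. We maintain a packing $\calI$ of such sets. We apply two kinds of moves until neither increases its weight. Each adds some disjoint sets and removes the members of $\calI$ that meet them.
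\begin{enumerate}
\item Add at most $t$ sets.
\item For $k\in\{3,4\}$, form a multigraph whose vertices are the $k$-sets of $\calI$. Its edges are the balanced $k$-sets that have exactly two covered elements, both lying in $k$-sets of $\calI$. Add $O(\eta^{-1}\log N)$ pairwise disjoint edges that touch fewer vertices than their number.
\end{enumerate}
At the end, we extend $\calI$ greedily by balanced sets of size $7$.

Moves of the second kind can be found in polynomial time, as in \cite{SW}. A minimal subgraph with more edges than vertices consists of three paths with common ends, or of two cycles joined by a possibly trivial path. Conversely, three walks of either form, with pairwise disjoint edges, give a valid move. Color the elements with $O(\eta^{-1}\log N)$ colors, using a perfect hash family of polynomial size \cite{AYZ}. Dynamic programming over end vertices and sets of used colors then finds three such walks in which no color repeats.

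\paragraph{Analysis of Approximation Ratio}
We show that the final packing satisfies
\begin{equation}\label{eq:tokens}
25|\calI|\ge\sum_{C\in\Pi^*}(29-4|C|)-18\eta N .
\end{equation}
This implies $N-|\calI|\le\frac{29}{25}\opt+\eta N$, and hence Theorem~\ref{thm:U}.

Give each member of the packing $25$ tokens. Parts of $\Pi^*$ of sizes $3,4,5,6,7$ need $17,13,9,5,1$ tokens, and larger parts need none. Each chosen $7$-set places one token on each of its elements. All other covered elements will also hold a token, so by maximality every $7$-set of $\Pi^*$ is paid for.

From now on, $\calI$ and ``covered'' refer to the packing before the $7$-sets were added. Apply Lemma~\ref{lem:cert} to $\calI$ and the parts of $\Pi^*$ of size at most $6$. All resulting numbers are integers. We ignore the at most $\eta N$ parts with $e(C)>0$, losing at most $17\eta N$ tokens.

Each $A\in\calI$ places $3+\sigma_A+3h_v$ tokens on each $v\in A$. By \eqref{eq:I}, it spends $3|A|+3y_A+(|A|-3)\sigma_A$ tokens in total. This is at most $24,24,25,24$ for sizes $3,4,5,6$. So every $3$-set and $4$-set has a spare token.

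Consider a part $C$ with $d$ covered elements. It holds $3d+\sigma(C)+3h(C)$ tokens. By \eqref{eq:O}, we have $d\ge1$ and $y_C\le h(C)+(1-\frac1d)\sigma(C)$.

\emph{Case $d\ge3$.} A $3$-set holds at least $9+\frac32\cdot5$ tokens, hence at least $17$. Any other part holds more than $9+y_C$ tokens, which suffices.

\emph{Case $d=1$.} The part holds at least $3+\sigma(C)+3y_C$ tokens. This suffices unless $|C|=4$ and its covered element $v$ has $\sigma_v=0$ and $h_v=3$, in which case one token is missing. The member $A\ni v$ then has size $3$ or $4$, and it contains only one element with $h_v=3$. It hands over its spare token.

\emph{Case $d=2$.} Let $u,v$ be the covered elements. As $y_C\le h(C)+\min\{\sigma_u,\sigma_v\}$, the part holds at least
\begin{equation}\label{eq:two}
6+2y_C+h(C)+|\sigma_u-\sigma_v|
\end{equation}
tokens. It falls short only if $|C|\in\{3,4\}$, $h(C)=0$ and $\sigma_u=\sigma_v=y_C$, and then by one token. There are two possibilities.
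\begin{itemize}
\item We have $|C|=4$, and $u$ or $v$ lies in a $3$-set $A$ with $\sigma_A=3$. The $h$-values on $A$ are $(1,1,0)$ or $(2,0,0)$. We let every such $A$ give one more token to each element with $h=0$. It uses its spare token, and in the second case it also takes one token from the element with $h=2$, which keeps $11$.

A part $C'$ containing an element reduced in this way is still paid for. With one covered element, it has $y_{C'}\le2$ and needs at most $9$ tokens. With two, \eqref{eq:two} leaves it at least $7+2y_{C'}$. With three or more, it has at least $11+3+3$.

\item Both $u$ and $v$ lie in members $A$ with $|A|=|C|$ and $\sigma_A=y_A$. Then $C$ is an edge between these members in the multigraph of the second move. Such edges are pairwise disjoint. By Lemma~\ref{lem:BF} and local optimality, they number at most $1+\eta$ times the number of such members. The spare tokens of these members are still unused, and they pay for all but $\eta N$ of the edges.
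\end{itemize}
This proves \eqref{eq:tokens}.

\section{Hardness of FCT-U and PFCT}\label{sec:hard}

\subsection{Networks with Node Capacities}

Consider an acyclic network with supply nodes, demand nodes, and inner nodes $v$ with capacities $u_v$. Supply nodes have no incoming arcs and become sources. Demand nodes have no outgoing arcs and become sinks.

Replace each inner node $v$ by a source $v_{\rm out}$ with supply $u_v$ and a sink $v_{\rm in}$ with demand $u_v$. The arcs leaving $v$ now leave $v_{\rm out}$, and those entering $v$ now enter $v_{\rm in}$. The \emph{allowed} edges are these arcs and the \emph{idle edges} $v_{\rm out}v_{\rm in}$. Solutions on allowed edges correspond exactly to feasible flows, with the idle edge of $v$ carrying $u_v$ minus the flow through $v$. This is the splitting operation of \cite{CLL}, with capacities that may be tight.

\subsection{Reduction from Hypergraph Vertex Cover to FCT-U}

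Fix $\eta>0$. By Theorem~\ref{thm:DGKR} with $k$ large, it is NP-hard to decide whether a weighted hypergraph $(U,E,w)$ has a cover of weight at most $\eta$, or only covers of weight at least $1-\eta$. Put $\Lambda=\lceil(2|U|+|E|)/\eta\rceil$.

The network has a root with supply $|E|$, and a node with demand $1$ for each hyperedge. For each $v\in U$ it has a path of $\ell_v=\lfloor\Lambda w_v\rfloor+1$ inner nodes, each of capacity $|E|+1$. An arc joins the root to the first node of the path, and arcs join its last node to the hyperedges containing $v$. Allowed edges have linear cost $0$, and all other edges have linear cost $2\Lambda$. All fixed costs are $1$.

Suppose a cover $U'$ has weight at most $\eta$. Serve each hyperedge through one path of $U'$. This uses at most
\[
\ell(U)+\ell(U')+|E|\le(1+\eta)\Lambda+2|U|+|E|\le(1+2\eta)\Lambda
\]
edges, all of them allowed.

Suppose instead that every cover has weight at least $1-\eta$, and take an optimal forest solution. It is integral, so it costs at least $2\Lambda$ if it uses an edge that is not allowed. Otherwise it uses every idle edge, because at most $|E|$ units pass through any node. The paths that carry flow form a cover $U'$, and the path of $v\in U'$ uses at least $\ell_v$ further edges. The cost is at least $\ell(U)+\ell(U')\ge(2-\eta)\Lambda$.

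The gap $(2-\eta)/(1+2\eta)$ tends to $2$ as $\eta\to0$, which proves Theorem~\ref{thm:FCTU}.

\subsection{Reduction from Label Cover to PFCT}

We follow the approach of \cite{EKS,CCKK}. Take a Label Cover instance whose value is either $1$ or at most $s<1$. Each $u\in X$ has supply $\deg(u)$, and each $w\in Y$ has demand $\deg(w)$. For each $a\in\Sigma$, there are inner nodes $(v,a)$ of capacity $|E|$ for $v\in X\cup Y$, and inner nodes $(e,a)$ of capacity $1$ for $e\in E$. For each $e=uw$ and $a\in\Sigma$, the network contains the arcs
\[
u\to(u,a)\to(e,a)\to(w,\pi_e(a))\to w .
\]
The first arc has fixed cost $\deg(u)$ and the last has fixed cost $\deg(w)$. The other allowed edges are free, and edges that are not allowed cost $|E|/s$. A labeling that satisfies every edge gives a solution of cost $2|E|$.

Conversely, consider a solution of cost $\rho|E|$ on allowed edges. Let $L_v$ be the set of labels $a$ for which $(v,a)$ carries flow, so that $\sum_v\deg(v)|L_v|=\rho|E|$. Call $v$ \emph{light} if $|L_v|\le2\rho$. The other vertices have total degree at most $|E|/2$. Hence at least $|E|/2$ units of flow pass through nodes $(e,a)$ for which both ends of $e$ are light.

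Each such node carries at most one unit. If it carries any flow, then $a\in L_u$ and $\pi_e(a)\in L_w$, where $e=uw$. Labeling each $v$ uniformly from $L_v$ therefore satisfies at least $|E|/(8\rho^2)$ edges in expectation.

So if the value is at most $s$, every solution costs at least $|E|/\sqrt{8s}$, and the gap is $1/\sqrt{32s}$. The instance has $N=\Theta(\nu)$ and $D=O(\nu^2)$. Theorem~\ref{thm:LC} now follows from Theorem~\ref{thm:label}.

\section{Discussion}

The approximation threshold of FCT-U is exactly $2$, and PFCT-S lies well below it. We have not determined the thresholds of PFCT-S and PFCT-U, for which only APX-hardness is known. Are the two thresholds equal? For FCT-S, Theorem~\ref{thm:FCTS} falls short of a full answer in two ways: a polylogarithmic ratio takes quasi-polynomial time, and the ratio depends on $\log D$. Is there an $O(\log N)$-approximation in polynomial time?

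\appendix

\section{Approximation for Fixed Charge Transportation with Sink-Independent Fixed Costs (FCT-S)}

We prove Theorem~\ref{thm:FCTS}. The linear program resembles the lifted programs of \cite{BCG}, and the rounding is an elementary form of partial coloring with exact constraints \cite{LM,Bansal}.

\begin{lemma}\label{lem:sparse}
Let $w^1,\dots,w^p\in\mathbb R_{\ge0}^A$ and $y_1,\dots,y_p>0$ satisfy $w^e\le y_e$ and $\sum_ew^e\le2$ in every coordinate. Suppose we are given $\delta\in(0,1]$ and $k\ge1$ linear equations satisfied by the all-ones vector in $\mathbb R^p$. In expected polynomial time we can find a solution $\theta\ge0$ of the equations such that $\sum_e\theta_ew^e\le\sum_ew^e+\delta$ in every coordinate, and $\theta$ has $O\big(K(k+\sum_ey_e)\big)$ nonzero entries. Here $K=\Theta(\lambda^4/\delta^2)$ and $\lambda=\log(2p|A|)$.
\end{lemma}

\begin{proof}
Add the equation $\sum_e\theta_ey_e=\sum_ey_e$, and start with $\theta=1$. Call $e$ \emph{active} if $0<\theta_ey_e<1/K$. At most $K\sum_ey_e$ nonzero entries are inactive.

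While at least $4K(k+1)$ indices are active, assign them independently and uniformly to $K$ groups. For each group, find a vertex $\zeta$ of the polytope of vectors in $[-1,1]^{\rm group}$ such that replacing $\theta_e$ by $\theta_e(1+\zeta_e)$ preserves the equations. Give $\zeta$ a random sign, independently for each group, and make this replacement.

At most $k+1$ entries per group have $|\zeta_e|<1$. So at least $3/8$ of the active entries become zero in expectation, and $O(\lambda)$ iterations suffice with probability at least $3/4$.

As long as $\sum_e\theta_ew^e\le3$, Chernoff's bound shows that with high probability each group contributes $O(\lambda/K)$ to each coordinate. By Hoeffding's bound, one iteration then changes each coordinate by $O(\lambda/\sqrt K)$ with high probability. The total change is $O(\lambda^2/\sqrt K)\le\delta$. We check the outcome and restart on failure. Each new $\theta$ solves a subsystem of the fixed equations, with its other entries unchanged, doubled or zero, so bit lengths stay polynomial.
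\end{proof}

\paragraph{Cost classes}
Let $F=\max_if_i$, which we may assume is positive. Every source uses an edge, so $F\le\sum_if_i\le\opt$. Set the costs $f_i\le F/N$ to zero, which changes the cost of a forest by at most $\opt$. Put $R=\lceil N^{1/L}\rceil$. A remaining source has \emph{class} $\ell\in[L]$ if $FR^{-\ell}<f_i\le FR^{1-\ell}$. Let $S_\ell$ be the set of sources of class at most $\ell$, with $S_0=\emptyset$. Let $x^*$ be an optimal forest. We guess a number $\Gamma$ between its fixed cost and twice its fixed cost, among $O(\log N)$ candidates.

\paragraph{Rounds}
For a set $B$ of purchased edges, let $\psi(B)$ be the minimum linear cost over $\calX$ when edge $ij$ costs $c_{ij}$ per unit if $ij\in B$, and $c_{ij}+f_i$ otherwise. An integral minimizer has true cost at most $\psi(B)+f(B)$. Also $\psi(\emptyset)\le D\cdot\opt$. We will purchase a set $B'$ of cost $R\log^{O(1)}(2N)\cdot\opt$ such that
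\[
\psi(B\cup B')\le\tfrac12(\psi(B)+\opt).
\]
Repeating this $\lceil\log_2D\rceil$ times proves the theorem.

Let $x$ attain $\psi(B)$. Form a network with arcs $i\to j$ of capacity $D$ and cost $c_{ij}$. For each $x_{ij}>0$, add an arc $j\to i$ of capacity $x_{ij}$, whose cost is minus the current unit cost of $ij$. Let $u$ be the capacity vector. Sending $x^*$ forward and $x$ backward gives a circulation $z\le u$ of cost at most $\opt-\psi(B)$.

It suffices to find a circulation $g\le2u$ of no greater cost, and to purchase the arcs leaving $S_L$ that it uses. Adding $g/2$ to $x$ then gives the required bound.

\paragraph{The linear program}
For a set $Q$ of arcs, we define cones $\calK_\ell(Q)$ of pairs $(g,\kappa)$. In each pair, $g\ge0$ is a flow conserved at every vertex outside $S_\ell$. For $\ell=L$, we require that $\kappa=0$ and that all arcs leaving $S_L$ used by $g$ lie in $Q$. For $\ell<L$, we require a decomposition
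\[
g=g^0+\sum_eg^e,\qquad\kappa=\kappa^0+\sum_e(\kappa^e+f_ey_e),\qquad g^e\le y_eu,
\]
with $(g^0,\kappa^0)\in\calK_{\ell+1}(Q)$ and $(g^e,\kappa^e)\in\calK_{\ell+1}(Q\cup\{e\})$. Here $e$ ranges over the arcs leaving sources of class $\ell+1$, and $f_e$ is the fixed cost of its source. We minimize the cost of $g$ subject to $(g,\kappa)\in\calK_0(\emptyset)$, $g\le u$ and $\kappa\le\Gamma$. This program has size $N^{O(L)}$.

We show that $z$ is feasible. Call a nonnegative flow on the support of $z$ \emph{$\ell$-proportional} if, at every vertex outside $S_\ell$, it is conserved and splits among the outgoing arcs in the same proportions as $z$. Let $\kappa_\ell(g)=\sum_ef_e\,g(e)/z(e)$, summed over the arcs in the support of $z$ that leave sources of class greater than $\ell$. We claim that if $g$ is $\ell$-proportional and all its arcs leaving $S_\ell$ lie in $Q$, then $(g,\kappa_\ell(g))\in\calK_\ell(Q)$.

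The claim is clear for $\ell=L$. For $\ell<L$, take an arc $e$ in the support of $z$ that leaves a source of class $\ell+1$. Send $z(e)$ units along $e$, and let them move on in the proportions of $z$ until they reach $S_{\ell+1}$. Call the resulting flow $\varphi^e$. Put $y_e=g(e)/z(e)$ and $g^e=y_e\varphi^e$. Induction on the number of steps taken gives $\varphi^e\le z\le u$ and $\sum_eg^e\le g$.

The flows $g^e$ and $g^0=g-\sum_eg^e$ are $(\ell+1)$-proportional. Their arcs leaving $S_{\ell+1}$ lie in $\{e\}$ and in $Q$, respectively. Since $\kappa_{\ell+1}$ is linear, the claim follows by downward induction. Finally, $z$ is $0$-proportional and $\kappa_0(z)\le\Gamma$.

\paragraph{Rounding}
Before stage $\ell=1,\dots,L$, we hold a circulation bounded by $(1+\frac{\ell-1}{L})u$. It is a sum of $N^{O(L)}$ pieces, each in some $\calK_{\ell-1}(Q)$ with $Q$ purchased, and their $\kappa$-values total at most $\Gamma$.

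Expand every piece once by its decomposition, and discard the terms with $y_e=0$. Apply Lemma~\ref{lem:sparse} with $\delta=1/L$ to all the terms $g^e$, divided coordinatewise by $u$. We use $|S_\ell|+2$ equations. They preserve the net flow at each vertex of $S_\ell$, the linear cost, and $\sum_e(\kappa^e+f_ey_e)$. Scale each $(g^e,\kappa^e)$ by its multiplier, and purchase $e$ if the multiplier is positive.

Each term is conserved outside $S_\ell$, so the sum is still a circulation. It has the same cost, and the invariant holds for the next stage. The stage purchases $O\big(K(|S_\ell|+2+\sum_ey_e)\big)$ arcs, where $K=\log^{O(1)}(2N)$, and each costs at most $FR^{1-\ell}$. We have
\[
FR^{1-\ell}|S_\ell|\le R\sum_if_i\le R\cdot\opt,\qquad FR^{1-\ell}\sum_ey_e\le R\,\Gamma\le2R\cdot\opt .
\]
So the $L$ stages cost $O(LKR)\cdot\opt$ in total. After the last stage, the circulation is at most $2u$, and every arc it uses out of $S_L$ has been purchased. This completes the proof of Theorem~\ref{thm:FCTS}.

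\end{document}
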